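# A short proof of the planar isoperimetric inequality with radial power weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** McGillivray proved that centred discs are the only isoperimetric sets in the plane with area density $|x|^\alpha$ and perimeter density $|x|^\beta$, provided that $\alpha-\beta+1>0$, $\alpha\le2\beta$, $\alpha(\beta+1)\le\beta^2$ and $(\alpha,\beta)\neq(0,0)$. We give a short direct proof of the whole theorem, including uniqueness among sets of locally finite perimeter. The main tools are Green's formula and the inequalities of Cauchy–Schwarz and Wirtinger.

## 1. Introduction

Let $\mathbb R^2_0=\mathbb R^2\setminus\{0\}$, and let $B_R$ be the open disc of radius $R$ centred at $0$. For a set $E$ of locally finite perimeter in $\mathbb R^2_0$, put
$$
V_\alpha(E)=\int_E|x|^\alpha\,dx,\qquad P_\beta(E)=\int_{\mathbb R^2_0}|x|^\beta\,d|D\chi_E| .
$$

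**Theorem** (McGillivray [10, Theorem 1.1]). *Suppose that*
$$
\alpha-\beta+1>0,\qquad \alpha\le2\beta,\qquad \alpha(\beta+1)\le\beta^2,\qquad(\alpha,\beta)\ne(0,0).
$$
*Then every set $E$ of locally finite perimeter in $\mathbb R^2_0$ with $0<V_\alpha(E)<\infty$ satisfies*
$$
P_\beta(E)^{\alpha+2}\ge(2\pi)^{\alpha-\beta+1}(\alpha+2)^{\beta+1}\,V_\alpha(E)^{\beta+1}.
$$
*Equality holds if and only if $E$ is a centred disc up to a null set.*

Equivalently, for each $v>0$ the centred disc is the unique minimiser of $P_\beta$ subject to $V_\alpha=v$.

### Previous results

The theorem was conjectured by Díaz, Harman, Howe and Thompson [6, Conjecture 4.22] and by Alvino, Brock, Chiacchio, Mercaldo and Posteraro [1, Conjecture 5.1]. Parts of the range were settled by Csató [5] ($\alpha=0$), by Chiba and Horiuchi [4] ($\beta\le0$), and in [1]. Convex competitors were treated in [7]. Fan, Li and Zhang [8] recently proved the analogue in dimensions $d\ge3$, for $\beta\geq 0$, by analysing symmetrised minimisers. For the plane they rely on McGillivray's theorem.

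The only proof of the full planar theorem that I know of is the one in [10]. It shows that minimisers exist and are bounded, symmetrises them, and uses regularity theory to obtain an ordinary differential equation for the boundary. The non-circular solutions are then excluded by two estimates for an angle integral and by an inequality for the beta function. The angle estimates rest on inequalities for hyperbolic functions and on comparisons of distribution functions. The beta function inequality rests on a detailed study of the digamma function.

### What is new

The contribution of this paper is the proof, which is simpler in three ways.

1. **No existence theory, regularity theory or symmetrisation is needed.** One application of Cauchy–Schwarz bounds the weighted length of an arbitrary smooth Jordan curve (Proposition 3). The bound contains a remainder factor, which gives uniqueness.
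2. **The angle estimates take a few lines each** (Lemma 1). The main one follows from one integration by parts and Wirtinger's inequality.
3. **The beta function inequality is not needed.** It comes out as a by-product.

The functions $u_c$ below, and the angle estimates themselves, come from [10, §9]. The relevance of such period bounds was pointed out in [6]. Proving an isoperimetric inequality with a remainder by a pointwise estimate of the length element, without assuming that a minimiser exists, is a classical idea of Bonnesen [3] and Schmidt [11]. No result from these papers is used.

### Standard facts used

Apart from calculus, we use the following.

* *Wirtinger's inequality* [9, §7.7]. If $Y\in C^1[0,T]$ and $Y(0)=Y(T)=0$, then $\int_0^TY'^2\ge(\pi/T)^2\int_0^TY^2$. Equality holds only for multiples of $\sin(\pi\,\cdot/T)$.
* In the routine approximation Lemma 4 only: Sard's theorem, the coarea formula for smooth functions, and two elementary rules for $BV$ functions [2, §3.1]. These are $D(\eta g)=\eta\,Dg+g\nabla\eta\,dx$ for smooth $\eta$, and $|\nabla(g*\rho)|\le|Dg|*\rho$ for a mollifier $\rho$.

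### Notation

Put
$$
p=\beta+1,\qquad \gamma=\alpha-\beta+1,\qquad q=p+\gamma=\alpha+2,\qquad s=q/p .
$$
Since $p-\gamma=2\beta-\alpha$ and $p\gamma=1+\alpha(\beta+1)-\beta^2$, the hypotheses say exactly that
$$
0<\gamma\le p,\qquad p\gamma\le1,\qquad (p,\gamma)\ne(1,1). \tag{1}
$$
In particular $s>1$. We normalise by setting $V=\frac q{2\pi}V_\alpha$ and $P=\frac1{2\pi}P_\beta$, so that $V(B_R)=R^q$ and $P(B_R)=R^p$. The inequality to be proved becomes
$$
V(E)\le P(E)^s. \tag{2}
$$
It is invariant under dilations, and centred discs give equality.

## 2. Two lemmas in one variable

For $c\in\mathbb R$ let
$$
u_c(t)=\frac pq\,e^{\gamma t}+\frac\gamma q\,c\,e^{-pt},\qquad J_c=\{t\in\mathbb R:|u_c(t)|<1\}.
$$
Each $u=u_c$ solves
$$
u''=p\gamma\,u-(p-\gamma)\,u'. \tag{3}
$$
The set $J_c$ depends on $c$ as follows.

* If $c\ge1$, then $J_c$ is empty. Indeed $u_c\ge u_1\ge1$ by the weighted AM–GM inequality, and $u_1(t)=1$ only for $t=0$.
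* If $0<c<1$, then $u_c$ is positive and strictly convex, $u_c(\pm\infty)=\infty$, and $u_c(0)<1$. So $J_c$ is a bounded interval $(a,b)$ with $u_c(a)=u_c(b)=1$.
* If $c<0$, then $u_c'>0$ and $u_c(\pm\infty)=\pm\infty$. So $J_c$ is a bounded interval $(a,b)$ with $u_c(a)=-1$ and $u_c(b)=1$.

As $c\uparrow1$, the compact intervals $\{u_c\le1\}$ decrease to $\{u_1\le1\}=\{0\}$. Hence the length of $J_c$ satisfies
$$
|J_c|\to0\quad\text{as }c\to1. \tag{4}
$$
In the second and third cases $u_c'$ does not vanish at $a$ or $b$, so the *angle integral*
$$
\Theta(c)=\int_{J_c}\frac{u_c}{\sqrt{1-u_c^2}}\,dt
$$
converges absolutely.

**Lemma 1.** *We have $\Theta(c)>\pi$ for $0<c<1$, and $\Theta(c)\ge0$ for $c<0$.*

*Proof.* Write $u=u_c$, $\Theta=\Theta(c)$ and $J_c=(a,b)$.

Let $0<c<1$. Put $y=\sqrt{1-u^2}$ and $\varphi(t)=\int_a^t u/y$. Then $\varphi$ increases strictly from $0$ to $\Theta$, so we may define $Y$ on $[0,\Theta]$ by $Y(\varphi(t))=y(t)$. Since $y'=-uu'/y$,
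$$
Y'(\varphi(t))=-u'(t). \tag{5}
$$
Thus $Y\in C^1[0,\Theta]$, and $Y$ vanishes exactly at the two endpoints. Also $\int_a^bu'y\,dt=\int_a^b u'\sqrt{1-u^2}\,dt=0$, because $u(a)=u(b)$. Integrating by parts and using (3), we get
$$
\int_0^\Theta Y'^2\,d\varphi=-\int_a^bu'y'\,dt=\int_a^bu''y\,dt=p\gamma\int_a^buy\,dt=p\gamma\int_0^\Theta Y^2\,d\varphi .
$$
Wirtinger's inequality gives $(\pi/\Theta)^2\le p\gamma\le1$, so $\Theta\ge\pi$.

If $\Theta=\pi$, then $p\gamma=1$ and $Y$ is a multiple of $\sin\varphi$, so $Y''=-Y$. Differentiating (5) gives $u''=y\varphi'=u$, and (3) then gives $(p-\gamma)u'\equiv0$ on $(a,b)$. Hence $p=\gamma=1$, which (1) excludes.

Now let $c<0$. By (3),
$$
(u'^2-p\gamma u^2)'=-2(p-\gamma)u'^2\le0 .
$$
Let $w(v)>0$ be the value of $u'$ at the point where $u=v$. As $u$ is increasing, the last inequality gives $w(v)\le w(-v)$ for $0<v<1$. Substituting $v=u(t)$, we obtain
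$$
\Theta=\int_0^1\frac v{\sqrt{1-v^2}}\left(\frac1{w(v)}-\frac1{w(-v)}\right)dv\ge0. \qquad\blacksquare
$$

Write $c_+=\max(c,0)$, and for $c\le1$ define
$$
K(c)=c_++\frac q{\pi\gamma}\int_{J_c}e^{pt}\sqrt{1-u_c^2}\,dt .
$$

**Lemma 2.** *The function $K$ is nonincreasing, $K(1)=1$, and $K(c)>1$ for $c<1$.*

*Proof.* Let $G(t,k)=e^{pt}\sqrt{(1-u_k(t)^2)_+}$. For fixed $t$, the map $k\mapsto u_k(t)$ is affine with slope $\frac\gamma qe^{-pt}$. So $G(t,\cdot)$ is absolutely continuous, has total variation $2e^{pt}$, and vanishes at $k=1$. For almost every $k$,
$$
-\partial_kG(t,k)=\frac\gamma q\,\frac{u_k(t)}{\sqrt{1-u_k(t)^2}}\quad\text{if }t\in J_k,\qquad \partial_kG(t,k)=0\quad\text{otherwise}.
$$
Fix $c\le1$, and choose $T$ with $u_c\ge1$ on $[T,\infty)$. Then $G(t,k)=0$ for $t\ge T$ and $k\ge c$. Since $\int_{-\infty}^T2e^{pt}\,dt<\infty$, the function $\partial_kG$ is integrable on $\mathbb R\times(c,1)$. Fubini's theorem gives
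$$
\int_{\mathbb R}G(t,c)\,dt=\frac\gamma q\int_c^1\Theta(k)\,dk,
$$
where the single value $k=0$ plays no role. Therefore
$$
K(c)=1+\frac1\pi\int_c^1\bigl(\Theta(k)-\pi\chi_{(0,1)}(k)\bigr)\,dk .
$$
By Lemma 1 the integrand is nonnegative, and it is positive on $(0,1)$. $\blacksquare$

## 3. Jordan curves

For a smooth Jordan curve $\Gamma\subset\mathbb R^2_0$, put $L(\Gamma)=\frac1{2\pi}\int_\Gamma|x|^\beta\,d\mathcal H^1$.

**Proposition 3.** *Let $D$ be the bounded component of $\mathbb R^2\setminus\Gamma$, and let $r$ and $R$ be the minimum and maximum of $|x|$ on $\Gamma$. There is a number $c\le1$, positive if and only if $0\in D$, such that $\log(R/r)=|J_c|$ and*
$$
K(c)^{s-1}\,V(D)\le L(\Gamma)^s. \tag{6}
$$
*In particular, $V(D)\le L(\Gamma)^s$.*

*Proof.* If $r=R$, then $D=B_R$ and we take $c=1$. So assume that $a=\log r$ is less than $b=\log R$.

*Choice of $c$.* Let $\sigma=1$ if $0\in D$, and $\sigma=-1$ otherwise. There is a unique function $u(t)=Ae^{\gamma t}+Ce^{-pt}$ with $u(a)=\sigma$ and $u(b)=1$. Its first coefficient is
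$$
A=\frac{e^{pb}-\sigma e^{pa}}{e^{qb}-e^{qa}}>0 .
$$
Replacing $\Gamma$ by $e^h\Gamma$ replaces $u(t)$ by $u(t-h)$, and so multiplies $A$ by $e^{-\gamma h}$. The proposition is invariant under dilations, so we may assume that $A=p/q$. Then $u=u_c$ for some $c\in\mathbb R$.

If $\sigma=1$, then $u$ is not strictly increasing, so $c>0$, and strict convexity gives $J_c=(a,b)$. In particular $c<1$. If $\sigma=-1$, then $u(a)<0$, so $c<0$, and monotonicity gives $J_c=(a,b)$.

*The estimate.* Orient $\Gamma$ anticlockwise and write $x=e^{t+i\theta}$. The weighted length element is $e^{pt}\sqrt{d\theta^2+dt^2}$. On $\Gamma$ we have $a\le t\le b$, so $|u(t)|\le1$. By Cauchy–Schwarz,
$$
2\pi L(\Gamma)\ge\int_\Gamma e^{pt}u\,d\theta+\int_\Gamma e^{pt}\sqrt{1-u^2}\,|dt| . \tag{7}
$$

In the first integral, $e^{pt}u=\frac pqe^{qt}+\frac\gamma qc$. Green's formula gives
$$
\int_\Gamma e^{qt}\,d\theta=q\int_D|x|^{q-2}\,dx=2\pi V(D).
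$$
(If $0\in D$, remove $B_\varepsilon$ first. The extra boundary term $2\pi\varepsilon^q$ tends to $0$.) The winding number of $\Gamma$ about the origin is $1$ if $c>0$ and $0$ if $c<0$, so $c\int_\Gamma d\theta=2\pi c_+$.

Along $\Gamma$ the coordinate $t$ goes from $a$ to $b$ and back. Hence the second integral in (7) is at least $2\int_a^be^{pt}\sqrt{1-u^2}\,dt$.

Combining these facts with the definition of $K$, and then applying the weighted AM–GM inequality, we get
$$
L(\Gamma)\ge\frac pq\,V(D)+\frac\gamma q\,K(c)\ge V(D)^{p/q}K(c)^{\gamma/q}.
$$
Raising this to the power $s=q/p$ gives (6). The last assertion follows from Lemma 2. $\blacksquare$

## 4. General sets and uniqueness

Call a bounded open set $F$ *smooth* if $\overline F\subset\mathbb R^2_0$ and $F$ has smooth boundary. Its boundary then consists of finitely many disjoint smooth Jordan curves. The following approximation is standard, and we include the proof because of the weights.

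**Lemma 4.** *If $V(E)$ and $P(E)$ are finite, there are smooth sets $F_j$ with $V(E\triangle F_j)\to0$ and $\limsup_j P(F_j)\le P(E)$.*

*Proof.* Choose $\eta_k\in C_c^\infty(\mathbb R^2_0)$ with $0\le\eta_k\le1$, with $\eta_k=1$ on $\{1/k\le|x|\le k\}$, and with $|\nabla\eta_k|\le1/|x|$. Then $\eta_k\chi_E\to\chi_E$ in $L^1(dV)$. Since $\beta-1=p-2=\alpha-\gamma$,
$$
\int_E|x|^\beta|\nabla\eta_k|\,dx\le\int_{B_{1/k}}|x|^{p-2}\,dx+k^{-\gamma}\,V_\alpha(E)\to0 .
$$
By the product rule, $\limsup_k\int|x|^\beta\,d|D(\eta_k\chi_E)|\le P_\beta(E)$.

Each $\eta_k\chi_E$ has compact support in $\mathbb R^2_0$, where the weights are continuous. Mollifying these functions therefore yields $f_j\in C_c^\infty(\mathbb R^2_0)$, for $j\ge3$, with $0\le f_j\le1$ and
$$
\int|f_j-\chi_E|\,dV\le\frac1{j^2},\qquad \frac1{2\pi}\int|x|^\beta|\nabla f_j|\,dx\le P(E)+\frac1j .
$$
By the coarea formula, the left side of the last inequality equals $\int_0^1P(\{f_j>\lambda\})\,d\lambda$. By Sard's theorem we can thus choose a regular value $\lambda\in(1/j,1-1/j)$ for which the smooth set $F_j=\{f_j>\lambda\}$ satisfies
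$$
(1-2/j)\,P(F_j)\le P(E)+1/j .
$$
On $E\triangle F_j$ we have $|f_j-\chi_E|\ge1/j$, so $V(E\triangle F_j)\le1/j$. $\blacksquare$

### Proof of the Theorem

*The inequality.* Let $F$ be a nonempty smooth set. Let $\Gamma_1,\dots,\Gamma_n$ be its boundary curves, and let $D_i$ be the region enclosed by $\Gamma_i$. Put $L_i=L(\Gamma_i)$, and number the curves so that $L_1$ is largest. Then $P(F)=\sum_iL_i$. Each component of $F$ lies inside its outer boundary curve, so $F\subset\bigcup_iD_i$. Proposition 3 gives
$$
V(F)\le\sum_iL_i^s\le L_1^{s-1}P(F)\le P(F)^s \tag{8}
$$
and
$$
V(F\setminus D_1)\le\sum_{i\ge2}L_i^s\le\bigl(P(F)-L_1\bigr)^s. \tag{9}
$$
If $P(E)<\infty$, then (2) follows from (8) and Lemma 4. If $P(E)=\infty$, there is nothing to prove.

*The case of equality.* Suppose that equality holds in (2). After a dilation, $V(E)=P(E)=1$. Take $F_j$ as in Lemma 4, so that $V(F_j)\to1$. For large $j$, let $\Gamma^j$ be a boundary curve of $F_j$ of greatest weighted length. Let $D^j,r_j,R_j,c_j$ be associated with it as in Proposition 3.

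By (8), $P(F_j)\to1$ and $L(\Gamma^j)\to1$. By (9), $V(F_j\setminus D^j)\to0$, and hence
$$
V(E\setminus D^j)\to0. \tag{10}
$$
In particular $\liminf_jV(D^j)\ge1$. Since $K\ge1$, inequality (6) now forces $V(D^j)\to1$ and $K(c_j)\to1$. By Lemma 2, $c_j\to1$.

It follows that $0\in D^j$ for large $j$, and by (4) that $R_j/r_j\to1$. For large $j$ we therefore have $B_{r_j}\subset D^j\subset B_{R_j}$, which gives $r_j^q\le V(D^j)\le R_j^q$. Hence $R_j\to1$, and (10) yields $V(E\setminus B_1)=0$. Since $V(E)=1=V(B_1)$, the set $E$ equals $B_1$ up to a null set. $\blacksquare$

**Remark.** Let $z>\frac12$, and take $p=\sqrt{2z}$ and $\gamma=1/p$, so that (1) holds. The substitution $v=u_0(t)^2$ gives
$$
2\pi K(0)=\sqrt{2z}\,\Bigl(1+\frac1{2z}\Bigr)^{2z}\,\mathrm B\bigl(z,\tfrac12\bigr),
$$
where $\mathrm B$ is the beta function. So the inequality $K(0)>1$ of Lemma 2 is the beta function inequality of [10, §10].

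## References

1. A. Alvino, F. Brock, F. Chiacchio, A. Mercaldo, M. R. Posteraro, *Some isoperimetric inequalities on $\mathbb R^N$ with respect to weights $|x|^\alpha$*, J. Math. Anal. Appl. 451 (2017), 280–318.
2. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
3. T. Bonnesen, *Quelques problèmes isopérimétriques*, Acta Math. 48 (1926).
4. N. Chiba, T. Horiuchi, *On radial symmetry and its breaking in the Caffarelli–Kohn–Nirenberg type inequalities for $p=1$*, Math. J. Ibaraki Univ. 47 (2015).
5. G. Csató, *An isoperimetric problem with density and the Hardy Sobolev inequality in $\mathbb R^2$*, arXiv:1410.8041.
6. A. Díaz, N. Harman, S. Howe, D. Thompson, *Isoperimetric problems in sectors with density*, Adv. Geom. 12 (2012); arXiv:1012.0450.
7. L. Di Giosia, J. Habib, L. Kenigsberg, D. Pittman, W. Zhu, *Balls isoperimetric in $\mathbb R^n$ with volume and perimeter densities $r^m$ and $r^k$*, preprint (2016, revised 2019).
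8. S. Fan, G.-D. Li, J. Zhang, *Symmetry and symmetry breaking for the general-$p$ Caffarelli–Kohn–Nirenberg inequality*, arXiv:2611.38792 (2026).
9. G. H. Hardy, J. E. Littlewood, G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.
10. I. McGillivray, *Some isoperimetric inequalities in the plane with radial power weights*, arXiv:2104.01961 (2021).
11. E. Schmidt, *Über das isoperimetrische Problem im Raum von $n$ Dimensionen*, Math. Z. 44 (1939).
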